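\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}
\newtheorem{Dfi}{Definition}
\newtheorem{Rm}{Remark}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\def\la{\lambda}
\def\p{\partial}
\def\ov{\overline}

\begin{document}
\title{Defect Measures of Isothermic Immersions: a Short Proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract :} {\it Rivi\`ere described the curvature energy that can be lost along a sequence of smooth global isothermic immersions with bounded Willmore energy and converging conformal classes. The loss consists of finitely many atoms and of a measure which is spread uniformly along two distinguished families of curves. We give a short proof of this theorem. The Codazzi equations and Gronwall's inequality yield a local $L^2$ bound for the Gauss curvature. It then suffices to pass to the limit in the product of a strongly and a weakly convergent sequence. The argument also removes the assumption that the limiting immersion is smooth.}

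\medskip

\noindent{\bf Math. Class.} 53A05, 53C42, 35L40, 49Q10.

\section{Introduction.}

\subsection{Global isothermic immersions.}

A surface of $\R^3$ is classically called isothermic when its curvature lines are the coordinate lines of conformal charts. Surfaces of revolution and surfaces of constant mean curvature are examples. The notion goes back to Bour, Christoffel and Darboux, and we refer to \cite{Ri2} for its history. Its global version, in any codimension, arises in the minimization of the Willmore energy
\[
W(\vec\Phi):=\int_\Sigma|\vec H|^2\,dvol_g\ ,\qquad g:=\vec\Phi^\ast g_{\R^m}\ ,
\]
within a conformal class: the global isothermic immersions are the points where the constraint degenerates \cite{Ri1}.

Throughout, $\Sigma$ is a closed connected oriented surface. Let $\vec\Phi:\Sigma\to\R^m$ be an immersion, $\vec n$ its Gauss map and $\pi_{\vec n}$ the projection onto its normal space. In a complex chart $z=x_1+ix_2$ we write $\p_j:=\p_{x_j}$ and $g=e^{2\la}(dx_1^2+dx_2^2)$. The Weingarten form is expressed in this chart by
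\[
\vec H_0:=2\,e^{-2\la}\,\pi_{\vec n}(\p_z^2\vec\Phi)\ .
\]

\begin{Dfi}
The immersion $\vec\Phi$ is {\bf global isothermic} if, for the complex structure it induces, there is a holomorphic quadratic differential $q\not\equiv0$ on $\Sigma$ such that, in every complex chart,
\be\label{iso}
\Im\big(\ov{f}\,\vec H_0\big)=0\ ,\qquad\mbox{where }\ q=f(z)\,dz^2\ .
\ee
\hfill$\Box$
\end{Dfi}
A change of chart multiplies $\ov f\,\vec H_0$ by a positive function. Moreover
\be\label{imH}
\Im(\vec H_0)=-e^{-2\la}\,\pi_{\vec n}(\p_1\p_2\vec\Phi)=-\frac12\,\pi_{\vec n}\Big(\p_1\big[e^{-2\la}\p_2\vec\Phi\big]+\p_2\big[e^{-2\la}\p_1\vec\Phi\big]\Big)\ .
\ee
Hence, in a chart where $f$ is a positive constant, (\ref{iso}) is equivalent to
\be\label{diag}
\pi_{\vec n}(\p_1\p_2\vec\Phi)=0\ .
\ee

\subsection{Weak immersions and their compactness.}

A {\it weak conformal immersion} of a planar domain is a $W^{2,2}$ map $\vec\Phi$ such that $\p_i\vec\Phi\cdot\p_j\vec\Phi=e^{2\la}\delta_{ij}$ with $\la\in L^\infty$. In that case $\la=\log|\p_1\vec\Phi|$ belongs to $W^{1,2}$. A {\it branched weak conformal immersion} of a closed Riemann surface is a Lipschitz map which, away from finitely many points, is locally a weak conformal immersion, and which satisfies $\int|d\vec n|_g^2\,dvol_g<\infty$. It is called {\it weak global isothermic} if (\ref{iso}) holds almost everywhere for some $q\not\equiv0$ which is holomorphic on the whole surface.

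We start from the standard compactness theorem for immersions with bounded Willmore energy. It is due to Kuwert and Li \cite[Section 4]{KL} and to Rivi\`ere \cite[Lemmas III.1 and A.4]{Ri1}, and builds on \cite{MS} and \cite{He}. In \cite{KL}, item iii) is obtained in the course of the proof.

\begin{Th}\label{th-cpt}{\rm\cite{KL,Ri1}}
Let $\vec\Phi_k:\Sigma\to\R^m$ be smooth immersions with $\sup_kW(\vec\Phi_k)<\infty$, whose conformal classes converge to $c_\infty$ in the moduli space. Along a subsequence, there are metrics $h_k$ converging smoothly to a metric $h_\infty$ in the class $c_\infty$, orientation preserving diffeomorphisms $f_k$ of $\Sigma$, M\"obius transformations $\Xi_k$ and a finite set $S\subset\Sigma$ such that
\begin{itemize}
\item[i)] $\vec\xi_k:=\Xi_k\circ\vec\Phi_k\circ f_k$ is a smooth conformal immersion of $(\Sigma,h_k)$ into $\R^m$;
\item[ii)] $\vec\xi_k$ converges weakly in $W^{2,2}_{loc}(\Sigma\setminus S)$ to a branched weak conformal immersion $\vec\xi_\infty$ of $(\Sigma,h_\infty)$;
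\item[iii)] $\log|d\vec\xi_k|_{h_k}$ is bounded in $L^\infty_{loc}(\Sigma\setminus S)$.\hfill$\Box$
\end{itemize}
\end{Th}
This theorem concerns arbitrary immersions and gives no information on the structure of the lost energy. It is also quoted, as a starting point, in \cite{Ri2}. Everything that depends on the isothermic condition is proved below.

\subsection{The defect measure -- Main result.}

The following is the main theorem of \cite{Ri2}. There, (\ref{conv}) and (\ref{prod}) are obtained under the additional hypothesis that $\vec\xi_\infty$ is smooth away from the points $a^i$.

\begin{Th}\label{th-main}
Let $\vec\Phi_k:\Sigma\to\R^m$ be smooth global isothermic immersions with $\sup_kW(\vec\Phi_k)<\infty$, whose conformal classes converge to $c_\infty$ in the moduli space. Along a subsequence, there are diffeomorphisms $f_k$, M\"obius transformations $\Xi_k$ and points $a^1,\dots,a^n$ with the following properties.

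The maps $\vec\xi_k:=\Xi_k\circ\vec\Phi_k\circ f_k$ are conformal global isothermic immersions. They converge weakly in $W^{2,2}_{loc}(\Sigma\setminus\{a^1,\dots,a^n\})$ to a weak global isothermic immersion $\vec\xi_\infty$, conformal for $c_\infty$ and possibly branched at the $a^i$. As Radon measures on $\Sigma$,
\be\label{conv}
|d\vec n_{\vec\xi_k}|^2_{g_k}\,dvol_{g_k}\ \rightharpoonup\ |d\vec n_{\vec\xi_\infty}|^2_{g_\infty}\,dvol_{g_\infty}+\nu+\sum_{i=1}^n\alpha^i\,\delta_{a^i}\ ,
\ee
where $\alpha^i\ge0$ and $\nu\ge0$ has no atoms. Every point other than the $a^i$ lies in a conformal chart in which $\vec\xi_\infty$ satisfies $\Im(\vec H_0)=0$ and
\be\label{prod}
\nu=\nu_1(x_1)\otimes dx_2+dx_1\otimes\nu_2(x_2)
\ee
for two nonnegative Radon measures $\nu_1$, $\nu_2$ on the coordinate axes.\hfill$\Box$
\end{Th}

\begin{Rm}
The points $a^i$ are the points of $S$ and the zeros of the limiting quadratic differential. The measure $\nu$ can be nonzero, as the surfaces of revolution constructed in \cite{Ri2} show.\hfill$\Box$
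\end{Rm}

The only earlier proof we know of is that of \cite{Ri2}. It rests on two conservation laws, whose fluxes contain $\p_1\la\,\p_2\la$ and $(\p_1\la)^2-(\p_2\la)^2$. The difficulty is to pass to the limit in these expressions when $\nabla\la_k$ is only known to converge weakly in $L^2$. For this, \cite{Ri2} constructs moving frames on discs of small energy and applies Wente's estimate. It then proves a compensated compactness lemma in the spirit of Delort \cite{De}, which confines the error to countably many atoms. Finally it removes these atoms by means of potentials and $H^{-1}$ bounds.

We keep the two identities of \cite{Ri2}, in non-divergence form (section~\ref{s-transport}). The new observation is that {\bf these identities themselves bound $\Delta\la_k$ in $L^2$}, without any smallness condition (section~\ref{s-lemma}). Thus $\nabla\la_k$ converges strongly, and none of the steps just listed is needed (section~\ref{s-proof}).

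\section{Transport equations for isothermic surfaces.}\label{s-transport}

Let $Q:=(0,1)^2$. To a weak conformal immersion $\vec\Phi$ of $Q$ we associate the normal vectors
\[
\vec A:=e^{-\la}\,\pi_{\vec n}(\p_1^2\vec\Phi)\ ,\qquad \vec B:=e^{-\la}\,\pi_{\vec n}(\p_2^2\vec\Phi)\ ,
\]
which belong to $L^2(Q)$. The next proposition records the Gauss and Codazzi equations, at a level of regularity that will cover the limiting immersion as well.

\begin{Prop}\label{pr-transport}
Let $\vec\Phi$ be a weak conformal immersion of $Q$ which satisfies (\ref{diag}), and assume that $\la\in W^{2,2}_{loc}(Q)$. Then
\be\label{gauss}
|\nabla\vec n|^2=|\vec A|^2+|\vec B|^2\ ,\qquad -\Delta\la=\vec A\cdot\vec B\ ,
\ee
and, in the sense of distributions,
\be\label{transport}
\p_2|\vec A|^2=-2\,\p_2\la\ \Delta\la\ ,\qquad \p_1|\vec B|^2=-2\,\p_1\la\ \Delta\la\ .
\ee
\hfill$\Box$
\end{Prop}

\noindent{\bf Proof of proposition~\ref{pr-transport}.}
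The orthonormal frame $\vec e_i:=e^{-\la}\p_i\vec\Phi$ is in $W^{1,2}$. Differentiating $|\p_i\vec\Phi|^2=e^{2\la}$ gives $\p_2\vec e_1\cdot\vec e_2=\p_1\la$ and $\p_1\vec e_2\cdot\vec e_1=\p_2\la$. The normal part of $\p_j\vec e_i$ is $e^{-\la}\pi_{\vec n}(\p_i\p_j\vec\Phi)$. So (\ref{diag}) yields
\[
\begin{array}{ll}
\p_1\vec e_1=\vec A-\p_2\la\ \vec e_2\ ,\qquad&\p_2\vec e_1=\p_1\la\ \vec e_2\ ,\\[2mm]
\p_1\vec e_2=\p_2\la\ \vec e_1\ ,&\p_2\vec e_2=\vec B-\p_1\la\ \vec e_1\ .
\end{array}
\]
The two derivatives of $\star\vec n=\vec e_1\wedge\vec e_2$ are therefore $\vec A\wedge\vec e_2$ and $\vec e_1\wedge\vec B$, which proves the first identity in (\ref{gauss}).

Next, $\p_2\p_1\vec e_1=\p_1\p_2\vec e_1$ as distributions, and $\nabla\la$ and $\vec e_2$ are both in $W^{1,2}_{loc}$. Hence
\be\label{codazzi}
\p_2\vec A=\p_1(\p_1\la\ \vec e_2)+\p_2(\p_2\la\ \vec e_2)=\Delta\la\ \vec e_2+\p_2\la\ \vec B\ \in L^1_{loc}(Q)\ .
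\ee
Consequently $\vec A$, like $\vec e_2$, is locally absolutely continuous on almost every vertical segment, and we may use the product rule there. Differentiating $\vec A\cdot\vec e_2=0$ gives $\Delta\la+\vec A\cdot\vec B=0$. Multiplying (\ref{codazzi}) by $2\vec A$ then gives
\[
\p_2|\vec A|^2=2\,\p_2\la\ \vec A\cdot\vec B=-2\,\p_2\la\ \Delta\la\ .
\]
The right-hand side is in $L^1_{loc}(Q)$, so by Fubini's theorem the identity holds in ${\mathcal D}'(Q)$. Exchanging $x_1$ and $x_2$ proves the other equation in (\ref{transport}).\hfill$\Box$

\begin{Rm}
Since $2\,\p_2\la\,\Delta\la=\p_2\big[(\p_2\la)^2-(\p_1\la)^2\big]+2\,\p_1\big[\p_1\la\,\p_2\la\big]$, and symmetrically, the equations (\ref{transport}) are the conservation laws found for smooth immersions in \cite{Ri2}.\hfill$\Box$
\end{Rm}

\section{A lemma on transversal transport.}\label{s-lemma}

By (\ref{transport}), $|\vec A|^2$ is transported vertically and $|\vec B|^2$ horizontally. It is a classical principle that the product of two such quantities is integrable. It underlies Gagliardo's inequality \cite{Ga} and Tartar's estimates for semilinear hyperbolic systems \cite{Ta}; see \cite{WZ} for a recent form. In the version we need, the source terms involve the product itself, and Gronwall's inequality closes the estimate.

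\begin{Lm}\label{lm-product}
Let $u,v\in C^1(\ov Q)$ and $w\in C^0(\ov Q)$ be nonnegative functions such that
\be\label{hyp}
|\p_2u|\le2\,w\,\sqrt{uv}\ ,\qquad|\p_1v|\le2\,w\,\sqrt{uv}\ .
\ee
Set $E:=\int_Q(u+v)\,dx$ and $L:=\int_Qw^2\,dx$. Then
\[
\int_Qu\,v\ dx\le2\,E^2\,e^{10L}\ .
\]
\hfill$\Box$
\end{Lm}

\noindent{\bf Proof of lemma~\ref{lm-product}.}
Let $U(t)$, $V(t)$ and $P(t)$ be the integrals of $u$, $v$ and $w^2$ over the segment $\{t\}\times[0,1]$, and let $M(t)$ be the maximum of $u$ on it. By the Cauchy--Schwarz inequality on this segment,
\be\label{cs}
\int_0^12\,w\,\sqrt{uv}\ dx_2\le2\sqrt{M\,P\,V}\le\frac M2+2\,P\,V\ .
\ee
We have $M\le U+\int_0^1|\p_2u|\,dx_2$. So the first inequality in (\ref{hyp}) and (\ref{cs}) give
\be\label{M}
M\le2\,U+4\,P\,V\ .
\ee
The second inequality in (\ref{hyp}), with (\ref{cs}) and (\ref{M}), gives
\[
|V'|\le\frac M2+2\,P\,V\le U+4\,P\,V\ .
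\]
Apply Gronwall's inequality on both sides of a point where $V$ equals its mean value. We obtain
\[
\max V\le\Big(\int_0^1V+\int_0^1U\Big)\,e^{4L}=E\,e^{4L}\ .
\]
Integrating (\ref{M}) now gives $\int_0^1M\le2E+4LE\,e^{4L}\le2E\,e^{6L}$. Therefore
\[
\int_Qu\,v\ dx\le\int_0^1M\,V\ dt\le2\,E^2\,e^{10L}\ .
\]
\hfill$\Box$

\medskip

Let $\vec\Phi$ be a smooth conformal immersion of $\ov Q$ satisfying (\ref{diag}). By (\ref{gauss}) we have $|\Delta\la|\le|\vec A|\,|\vec B|$. Hence (\ref{transport}) implies (\ref{hyp}) for $u=|\vec A|^2$, $v=|\vec B|^2$ and $w=|\nabla\la|$, and the lemma yields
\be\label{key}
\int_Q|\Delta\la|^2\,dx\le2\,\Big(\int_Q|\nabla\vec n|^2\,dx\Big)^2\exp\Big(10\int_Q|\nabla\la|^2\,dx\Big)\ .
\ee

\section{Proof of the main theorem~\ref{th-main}.}\label{s-proof}

Take $h_k$, $f_k$, $\Xi_k$, $S$, $\vec\xi_k$ and $\vec\xi_\infty$ from theorem~\ref{th-cpt}, and set $\mu_k:=|d\vec n_{\vec\xi_k}|^2_{g_k}\,dvol_{g_k}$ for $k\le\infty$. By the Gauss--Bonnet formula and the M\"obius invariance of $W$, the mass of $\mu_k$ is $4W(\vec\Phi_k)-4\pi\chi(\Sigma)$ for finite $k$. We may therefore assume that $\mu_k\rightharpoonup\mu$ on $\Sigma$. Since $\mu$ is now fixed, we are free to extract further subsequences in order to identify it in a given chart.

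\medskip

\noindent{\bf Step 1 : choice of the charts.}
We first check that $\vec\xi_k$ is global isothermic. A M\"obius transformation $\Xi$ with conformal factor $e^\omega$ satisfies
\[
d^2\Xi(X,X)=d\Xi\big(2\,d\omega(X)\,X-(X\cdot X)\,\nabla\omega\big)\ .
\]
For a conformal immersion $\vec\Phi$, the complex tangent vector $X=\p_z\vec\Phi$ has $X\cdot X=0$. The normal part of $\p_z^2(\Xi\circ\vec\Phi)$ is thus $d\Xi\big(\pi_{\vec n}\p_z^2\vec\Phi\big)$, and (\ref{iso}) is preserved. So $\vec\xi_k$ satisfies (\ref{iso}) for a holomorphic quadratic differential $q_k$ of $(\Sigma,h_k)$, which we normalize by $\max|q_k|_{h_k}=1$.

Since $h_k\to h_\infty$ smoothly, near each point there are complex charts for $h_k$ which converge smoothly to a complex chart for $h_\infty$ (see \cite{DK} and \cite[Section 4]{KL}). In finitely many such charts covering $\Sigma$, the $q_k$ are locally uniformly bounded holomorphic functions. By Montel's theorem, a subsequence converges to a holomorphic quadratic differential $q_\infty$ of $(\Sigma,h_\infty)$ with $\max|q_\infty|_{h_\infty}=1$. Let $a^1,\dots,a^n$ be the points of $S$ together with the finitely many zeros of $q_\infty$.

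Fix a point $p$ different from the $a^i$. Near $p$, the functions $\int_p\sqrt{q_k}$ are smoothly converging complex coordinates. We invert them and compose with a fixed dilation and translation. For $k$ large this gives conformal embeddings $\phi_k:\ov Q\to(\Sigma\setminus\{a^1,\dots,a^n\},h_k)$ which converge smoothly to an embedding $\phi_\infty$ of the same kind, with $p\in\phi_\infty(Q)$ and
\[
\phi_k^\ast q_k=c\ dz^2\qquad(k\le\infty)
\]
for a constant $c>0$. From now on we write $\vec\xi_k$ for $\vec\xi_k\circ\phi_k$, and $\la_k$, $\vec n_k$, $\vec A_k$, $\vec B_k$ for the associated quantities. For finite $k$, the map $\vec\xi_k$ is smooth on $\ov Q$ and satisfies (\ref{diag}). By theorem~\ref{th-cpt},
\be\label{bounds}
\vec\xi_k\rightharpoonup\vec\xi_\infty\ \mbox{ in }W^{2,2}(Q)\ ,\qquad\sup_k\|\la_k\|_{L^\infty(Q)}<\infty\ .
\ee

\medskip

\noindent{\bf Step 2 : the limit is isothermic.}
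By (\ref{bounds}) and Rellich's theorem, we may assume that $\nabla\vec\xi_k\to\nabla\vec\xi_\infty$ almost everywhere. Then $\la_k\to\la_\infty$ and $\pi_{\vec n_k}\to\pi_{\vec n_\infty}$ almost everywhere and boundedly. It follows that
\be\label{weak}
e^{-\la_k}\,\pi_{\vec n_k}(\p_i\p_j\vec\xi_k)\rightharpoonup e^{-\la_\infty}\,\pi_{\vec n_\infty}(\p_i\p_j\vec\xi_\infty)\quad\mbox{ in }L^2(Q)\ .
\ee
In particular $\vec\xi_\infty$ satisfies (\ref{diag}), which by (\ref{imH}) means that $\Im(\vec H_0)=0$ in the chart $\phi_\infty$. These charts cover $\Sigma\setminus\{a^1,\dots,a^n\}$, so $\vec\xi_\infty$ is weak global isothermic with differential $q_\infty$.

\medskip

\noindent{\bf Step 3 : the conformal factors converge strongly.}
By (\ref{bounds}), $\nabla\la_k=e^{-2\la_k}\,\p_1\vec\xi_k\cdot\nabla\p_1\vec\xi_k$ and $\nabla\vec n_k$ are bounded in $L^2(Q)$. Estimate (\ref{key}) then bounds $\Delta\la_k$ in $L^2(Q)$, so $\la_k$ is bounded in $W^{2,2}_{loc}(Q)$. Hence $\la_\infty\in W^{2,2}_{loc}(Q)$, and
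\be\label{strong}
\nabla\la_k\to\nabla\la_\infty\ \mbox{ strongly in }L^2_{loc}(Q)\ ,\qquad\Delta\la_k\rightharpoonup\Delta\la_\infty\ \mbox{ weakly in }L^2(Q)\ .
\ee
In particular, proposition~\ref{pr-transport} applies to $\vec\xi_\infty$.

\medskip

\noindent{\bf Step 4 : the defect measure.}
By (\ref{weak}) and lower semicontinuity, there are nonnegative measures $\sigma_1$ and $\sigma_2$ on $Q$ such that, along a subsequence,
\[
|\vec A_k|^2\,dx\rightharpoonup|\vec A_\infty|^2\,dx+\sigma_1\ ,\qquad|\vec B_k|^2\,dx\rightharpoonup|\vec B_\infty|^2\,dx+\sigma_2\ .
\]
Using (\ref{transport}) for $\vec\xi_k$, then (\ref{strong}), then (\ref{transport}) for $\vec\xi_\infty$, we find in ${\mathcal D}'(Q)$
\[
\p_2|\vec A_k|^2=-2\,\p_2\la_k\ \Delta\la_k\ \longrightarrow\ -2\,\p_2\la_\infty\ \Delta\la_\infty=\p_2|\vec A_\infty|^2\ .
\]
Thus $\p_2\sigma_1=0$, that is, $\sigma_1=\nu_1(x_1)\otimes dx_2$ for a nonnegative Radon measure $\nu_1$. In the same way, $\sigma_2=dx_1\otimes\nu_2(x_2)$.

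By (\ref{gauss}) and the conformal invariance of the Dirichlet integral, $\mu_k$ is $(|\vec A_k|^2+|\vec B_k|^2)\,dx$ in the chart $\phi_k$, for all $k\le\infty$. Since the charts converge, we conclude that in the chart $\phi_\infty$
\[
\mu-\mu_\infty=\nu_1(x_1)\otimes dx_2+dx_1\otimes\nu_2(x_2)\ .
\]
Let $\nu$ be the restriction of $\mu-\mu_\infty$ to $\Sigma\setminus\{a^1,\dots,a^n\}$, and let $\alpha^i:=\mu(\{a^i\})$. The last formula is (\ref{prod}), and it shows that $\nu$ is nonnegative and has no atoms. As $\mu_\infty$ gives no mass to the $a^i$, we also have (\ref{conv}). This proves theorem~\ref{th-main}.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem[De]{De} J.-M. Delort, {\it Existence de nappes de tourbillon en dimension deux.} J. Amer. Math. Soc. 4 (1991), 553--586.
\bibitem[DK]{DK} D. DeTurck and J. Kazdan, {\it Some regularity theorems in Riemannian geometry.} Ann. Sci. \'Ecole Norm. Sup. (4) 14 (1981), 249--260.
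\bibitem[Ga]{Ga} E. Gagliardo, {\it Propriet\`a di alcune classi di funzioni in pi\`u variabili.} Ricerche Mat. 7 (1958), 102--137.
\bibitem[He]{He} F. H\'elein, {\it Harmonic maps, conservation laws and moving frames.} Second edition, Cambridge University Press, 2002.
\bibitem[KL]{KL} E. Kuwert and Y. Li, {\it $W^{2,2}$-conformal immersions of a closed Riemann surface into $\R^n$.} Comm. Anal. Geom. 20 (2012), 313--340; arXiv:1007.3967.
\bibitem[MS]{MS} S. M\"uller and V. \v{S}ver\'ak, {\it On surfaces of finite total curvature.} J. Differential Geom. 42 (1995), 229--258.
\bibitem[Ri1]{Ri1} T. Rivi\`ere, {\it Variational principles for immersed surfaces with $L^2$-bounded second fundamental form.} J. Reine Angew. Math. 695 (2014), 41--98; arXiv:1007.2997.
\bibitem[Ri2]{Ri2} T. Rivi\`ere, {\it Sequences of smooth global isothermic immersions.} Comm. Partial Differential Equations 38 (2013), 276--303; arXiv:1202.1084.
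\bibitem[Ta]{Ta} L. Tartar, {\it Some existence theorems for semilinear hyperbolic systems in one space variable.} MRC Technical Summary Report 2164, University of Wisconsin, 1980.
\bibitem[WZ]{WZ} S. Wang and Y. Zhou, {\it Physical space approach to wave equation bilinear estimates revisit.} arXiv:2303.13081.
\end{thebibliography}
\end{document}
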